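\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\inn}[1]{\langle #1 \rangle}

\begin{document}

\title{Intrinsic metrics and heat kernels on compact groups}
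\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60B15; 22C05, 31C25, 53C17}
\keywords{Gaussian semigroups, Intrinsic metrics, Heat kernels, Infinite dimensional compact groups.}

\begin{abstract}
We determine the compact, connected, locally connected, metrizable groups on which every left invariant symmetric diffusion with continuous intrinsic metric has a heat kernel. They are exactly the groups whose commutator subgroup is a Lie group. On all the other groups we construct an elliptic diffusion which has continuous intrinsic metric and is singular with respect to Haar measure at all times. On the infinite power of $SU(2)$ the same behaviour occurs for a sum of squares of two vector fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A sum of squares $L=\sum_i X_i^2$ of left invariant vector fields on a connected Lie group determines both a metric and a convolution semigroup $(\mu_t)_{t>0}$ of probability measures. By the theorems of Chow--Rashevskii and H\"ormander, the metric is continuous precisely when the vector fields generate the Lie algebra, and in this case each $\mu_t$ has a smooth density, \cite{Hor:HSO,NSW:BMD}. On an infinite dimensional compact group the bracket condition is much too weak to play this role. Already the elliptic operator $\sum_j a_j\partial_j^2$ on the infinite torus may produce singular measures, see the work of Berg and Bendikov, \cite{Ber:PTI,Ben:PTI}.

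The \emph{intrinsic metric} of $L$ is a finer invariant. In the example just given it is continuous if and only if $\sum_j a_j^{-1}<\infty$. Continuity of the intrinsic metric is a basic hypothesis in analysis on local Dirichlet spaces, \cite{Stu:ALD}, and it is the natural candidate for a H\"ormander condition in infinite dimensions. This leads to the problem studied in the present paper: \emph{does continuity of the intrinsic metric imply that the measures $\mu_t$ have densities?}

The relationship between intrinsic metrics and heat kernels on compact groups has been developed by Bendikov and Saloff-Coste, see \cite{BeSa:CGS,BeSa:ILD,BeSa:SUR}, and see \cite{Sal:ACL} for open problems in the area. They showed that a sufficiently small heat kernel gives a continuous metric: it is enough that there are continuous densities with $\log\mu_t(e)=O(t^{-\lambda})$ as $t\to0$ for some $\lambda<1$. In the opposite direction, our problem has a positive answer when $L$ is bi-invariant. All Lie quotients then have non-negative Ricci curvature, and Wang's dimension free Harnack inequality, \cite{Wan:LSI}, yields continuous densities with $t\log\mu_t(e)\to0$. This last property is known as $(\mathrm{CK}*)$. Beyond the bi-invariant case, the closest results are due to Hou and Saloff-Coste, who obtain heat kernels by comparing the Dirichlet form or the intrinsic metric of $L$ with that of a well behaved bi-invariant Laplacian, \cite{HoSa:PRG,HoSa:SED}. To the best of our knowledge, the problem has remained open without such a comparison, even for $SU(2)^{\mathbb N}$.

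We give a complete answer:
\medskip

\emph{Let $G$ be a compact, connected, locally connected, metrizable group. If the commutator subgroup of $G$ is a Lie group, then every symmetric Gaussian semigroup on $G$ with continuous intrinsic metric has property $(\mathrm{CK}*)$. Otherwise $G$ carries an elliptic symmetric Gaussian semigroup with continuous intrinsic metric such that $\mu_t$ is singular with respect to Haar measure for all $t>0$.}
\medskip

On $SU(2)^{\mathbb N}$ we also construct a singular example of the form $L=X^2+Y^2$, so the failure is not caused by having infinitely many vector fields. Continuity of the metric does imply that $L$ has discrete spectrum, but our examples show that the eigenvalues may tend to infinity arbitrarily slowly. They also show that $\mu_t$ need not be quasi-invariant under translation by elements at finite distance from the identity. Quasi-invariance theorems of this kind are known in the presence of lower Ricci bounds, see \cite{DrGo:IHI}.

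The elliptic examples rest on a finite dimensional statement. Every compact semisimple Lie group of large rank $r$ has a left invariant Riemannian metric for which the mixing time of Brownian motion is at least a universal constant times $\diam^2\cdot\log r$. In contrast, the inverse of the spectral gap is at most $4\diam^2/\pi^2$ on any compact homogeneous manifold, by a theorem of Li, \cite{Li:EEH}. We do not know whether $\log r$ is the largest possible order of the extra factor.
\medskip

Let us describe the mechanism. We take a single vector field $X$ and add a very fast diffusion along a closed subgroup $K$. A horizontal path can then follow any of the directions $\Ad_kX$, $k\in K$, at unit speed. The diffusion, on the other hand, only sees the average of the operators $(\Ad_kX)^2$. On a product of many simple groups one path can therefore steer all the factors at once, whereas the averaged diffusion moves them independently. The diameter stays bounded, and the time needed for all the factors to equilibrate is unbounded. Averaging over a fast subgroup has been studied in depth by X.-M. Li, \cite{Li:HHS}, and the fact that homogenisation can separate a diffusion from its intrinsic metric underlies Sturm's examples in \cite{Stu:DID}. The averaging result needed here is elementary and we include a proof.

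For the positive half we count representations. The abelian quotient is controlled by a dimension free inequality for flat tori, and a finite dimensional commutator subgroup only contributes a polynomial factor, however the two parts are coupled.

\section{Preliminaries}
Throughout, $G$ is a compact connected metrizable group with unit $e$. The Haar probability measure of the group under consideration is denoted by $\nu$. Representations are continuous, unitary and finite dimensional unless they are said to be real, and $\widehat\mu(\pi):=\int\pi\,d\mu$. For probability measures we put $\|\mu-\nu\|_{\TV}:=\sup_U|\mu(U)-\nu(U)|$. This quantity equals one if and only if the measures are mutually singular.

\subsection{Gaussian semigroups and intrinsic metrics}
A one-parameter subgroup $s\mapsto\exp(sX)$ of $G$ is identified with the left invariant vector field $(Xf)(g)=\frac{d}{ds}f(g\exp(sX))|_{s=0}$. A \emph{test function} is a real function on $G$ which is the pull-back of a smooth function on a Lie quotient.

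\begin{dfn}
A \emph{system} on $G$ is a finite or countable family $(X_i)_{i\in I}$ of one-parameter subgroups such that only finitely many are non-trivial in any given Lie quotient. It is \emph{elliptic} if its image spans the Lie algebra of every Lie quotient.
\end{dfn}

For a system, a test function $f$ and a representation $\pi$ we put
\[
Lf:=\sum_iX_i^2f,\qquad \Gamma(f):=\sum_i(X_if)^2,\qquad A_\pi:=-\sum_id\pi(X_i)^2\geq0 .
\]
The heat semigroups on the Lie quotients are compatible, so there is a unique convolution semigroup of probability measures on $G$ with $\widehat{\mu_t}(\pi)=e^{-tA_\pi}$. The semigroups obtained in this way are the \emph{symmetric Gaussian semigroups}, see \cite{Hey:PMG,BeSa:ILD}. Since $\mu_{t+s}-\nu=(\mu_t-\nu)*\mu_s$, the function $t\mapsto\|\mu_t-\nu\|_{\TV}$ is non-increasing.

\begin{dfn}
The \emph{intrinsic metric} of a system is the left invariant extended metric
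\[
d(g,h):=\sup\big\{f(g)-f(h)\mid f\text{ is a test function with }\Gamma(f)\leq1\big\}.
\]
We call it \emph{continuous} if it is finite and continuous on $G\times G$. The system has \emph{property $(\mathrm{CK}*)$} if every $\mu_t$ has a continuous density and $\lim_{t\to0}t\log\mu_t(e)=0$.
\end{dfn}

We write $B(\delta):=\{g\mid d(e,g)\leq\delta\}$. A continuous intrinsic metric induces the topology of $G$, and then $\nu(B(\delta))>0$ for all $\delta>0$. It is immediate that $d(e,\exp(sX_i))\leq|s|$ and that quotient homomorphisms do not increase distances when the quotient is given the image system. For an elliptic system on a compact Lie group, $L$ and $d$ are the Laplacian and the distance of a left invariant Riemannian metric.

We use the Chow--Rashevskii theorem in the following form, see \cite{NSW:BMD}.

\begin{theorem}\label{t:chow}
Suppose that $X_1,\ldots,X_n$ generate the Lie algebra of a compact connected Lie group. For each $\delta>0$, the finite products of elements $\exp(s_jX_{i_j})$ with $\sum_j|s_j|<\delta$ form a neighbourhood of $e$. Moreover, there are constants $c,Q>0$ such that $\nu(B(\delta))\geq c\delta^Q$ for all $\delta\in(0,1]$.
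\end{theorem}

\subsection{The eigenvalue counting function}
Let $N(E)\in\mathbb N\cup\{\infty\}$ be the number of eigenvalues of $-L$ on $L^2(G)$ in $[0,E]$. Thus, for each irreducible $\pi$, every eigenvalue of $A_\pi$ is counted $\dim\pi$ times. The next estimate is of the type proved by Judge and Lyons for homogeneous manifolds, \cite{JuLy:UBS}. It shows that the spectrum is discrete whenever $d$ is continuous.

\begin{lemma}\label{l:discrete}
For all $E>0$ it holds that $N(E)\leq4/\nu\big(B(1/(2\sqrt E))\big)$.
\end{lemma}
\begin{proof}
Choose finitely many pairs $(\pi_a,v_a)$, where $\pi_a$ belongs to a fixed set of representatives of the irreducible representations and $v_a$ is a unit eigenvector of $A_{\pi_a}$ with eigenvalue at most $E$. Vectors in the same representation are taken to be orthogonal. Put $n:=\sum_a\dim\pi_a$ and $\kappa(g):=\sum_a\dim\pi_a\cdot\inn{v_a,\pi_a(g)v_a}$. Then $\kappa(e)=n$ and $\Gamma(\operatorname{Re}\kappa)\leq n^2E$, so $\operatorname{Re}\kappa\geq n/2$ on the ball in the statement. Schur orthogonality gives $\int|\kappa|^2d\nu=n$, and the estimate follows.
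\end{proof}

\begin{lemma}\label{l:ck}
If $\log N(E)=o(\sqrt E)$ as $E\to\infty$, then the system has property $(\mathrm{CK}*)$.
\end{lemma}
\begin{proof}
Given $\ep>0$, choose $C_\ep$ with $N(E)\leq C_\ep e^{\ep\sqrt E}$ for all $E\geq0$. Since $\ep\sqrt E\leq\ep^2/(2t)+tE/2$, we obtain
\[
\sum_\pi\dim\pi\cdot\tr(e^{-tA_\pi})=t\int_0^\infty N(E)e^{-tE}\,dE\leq2C_\ep e^{\ep^2/(2t)}.
\]
The Fourier series of $\mu_t$ therefore converges uniformly. Its value at $e$ is the left hand side, which is at least one.
\end{proof}

\subsection{Compact connected groups}\label{ss:structure}
We recall some structure theory from \cite[Chapters 7--9]{HoMo:SCG}. The commutator subgroup $G'$ is closed and $G=Z_0G'$, where $Z_0$ is the identity component of the centre $Z(G)$. There is a finite or countable family $(\Sigma_j)_{j\in J}$ of simply connected compact simple Lie groups and a continuous surjective homomorphism $\varphi:\prod_j\Sigma_j\to G'$ which induces an isomorphism
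\begin{equation}\label{eq:adjoint}
\prod_{j\in J}\Sigma_j/Z(\Sigma_j)\cong G/Z(G).
\end{equation}
The group $G'$ is a Lie group if and only if $J$ is finite. If $G$ is locally connected, then $G/G'$ is a product of at most countably many circles. Finally, one-parameter subgroups can be lifted along surjective homomorphisms of compact groups.

\section{Groups with finite dimensional commutator subgroup}
In this section we fix a system $(X_i)_{i\in I}$ on $G$ with continuous intrinsic metric. Our goal is to verify the hypothesis of Lemma \ref{l:ck} when $G'$ is a Lie group.

\subsection{Counting characters}
For a one-dimensional representation $\psi$ of $G$, define the finitely supported vector $\xi(\psi)\in\ell^2(I)$ by $d\psi(X_i)=\mathrm i\,\xi_i(\psi)$. Clearly $\xi(\psi\psi')=\xi(\psi)+\xi(\psi')$. The proof of the next lemma uses a standard inequality for periodic Gaussians.

\begin{lemma}\label{l:characters}
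For all $\ep,R>0$ there are at most $e^{\ep R}/\nu(B(\ep))$ one-dimensional representations $\psi$ with $\|\xi(\psi)\|\leq R$.
\end{lemma}
\begin{proof}
A finite set $\mathcal F$ of such representations factors through a finite dimensional torus quotient $T$ of $G$. Add $\eta>0$ times a basis of the Lie algebra of $T$ to the image system. The resulting elliptic system identifies $T$ with a flat torus $\mathbb R^n/\Omega$. Its ball of radius $\ep$ contains the image of $B(\ep)$ and thus has Haar measure at least $\nu(B(\ep))$.

Let $p_t$ be the heat kernel of $T$ with respect to the Haar probability measure. Pairing $\omega$ with $-\omega$ gives
\[
p_t(x)=c_t\sum_{\omega\in\Omega}e^{-|x+\omega|^2/4t}
=c_te^{-|x|^2/4t}\sum_{\omega\in\Omega}e^{-|\omega|^2/4t}\cosh\frac{\inn{x,\omega}}{2t}\geq e^{-|x|^2/4t}p_t(0).
\]
Integration over the ball yields $p_t(0)\leq e^{\ep^2/4t}/\nu(B(\ep))$. Now $p_t(0)$ is the sum of the Fourier coefficients of $p_t$, which are positive. We keep those indexed by $\mathcal F$ and let $\eta\to0$ to get
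\[
|\mathcal F|\cdot e^{-tR^2}\leq e^{\ep^2/4t}/\nu(B(\ep)).
\]
The choice $t=\ep/(2R)$ proves the lemma.
\end{proof}

\subsection{Counting irreducible representations}
Suppose for the rest of this section that $G'$ is a Lie group. Its Lie algebra $\mathfrak s$ is semisimple and is also the Lie algebra of $\ov G:=G/Z(G)$. Let $Y_i\in\mathfrak s$ be the image of $X_i$ in $\ov G$. The set $I_0:=\{i\mid Y_i\neq0\}$ is finite. We write $\mathcal R(E)$ for the set of classes of irreducible representations $\pi$ such that $A_\pi$ has an eigenvalue in $[0,E]$.

\begin{lemma}\label{l:dimension}
There are constants $C_0,Q>0$ such that $\dim\pi\leq C_0E^{Q/2}$ for all $E\geq1$ and all $\pi\in\mathcal R(E)$.
\end{lemma}
\begin{proof}
We first show that the Lie algebra $\mathfrak h$ generated by the $Y_i$ equals $\mathfrak s$. Let $H$ be the closure of the corresponding analytic subgroup of $\ov G$. If $H\neq\ov G$, there is a non-constant smooth right $H$-invariant function. It satisfies $\Gamma(f)=0$, contradicting the finiteness of $d$. Hence $H=\ov G$, which implies that $\mathfrak h$ is an ideal. Ideals of $\mathfrak s$ integrate to closed subgroups, so $\mathfrak h=\mathfrak s$.

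Let $\pi\in\mathcal R(E)$ and choose a unit vector $v$ with $\sum_i\|d\pi(X_i)v\|^2\leq E$. The function $f(g):=|\inn{v,\pi(g)v}|^2$ descends to $\ov G$ and satisfies $f(e)=1$ and $\Gamma(f)\leq4E$. It is therefore at least $1/2$ on the ball of radius $1/(4\sqrt E)$ in $\ov G$. Since $\int f\,d\nu=1/\dim\pi$, the result follows from Theorem \ref{t:chow} applied to $\ov G$.
\end{proof}

\begin{prop}\label{p:positive}
If $G'$ is a Lie group, then every system on $G$ with continuous intrinsic metric has property $(\mathrm{CK}*)$.
\end{prop}
\begin{proof}
Let $q$ be the order of the finite group $Z_0\cap G'$. An irreducible representation $\pi$ restricts to an irreducible representation $\sigma$ of $G'$ and to a multiple of a character $\chi$ of $Z_0$. There is a unique one-dimensional representation $\psi$ of $G$ which agrees with $\chi^q$ on $Z_0$. As $Z_0$ is connected, $\psi$ determines $\chi$, and hence the pair $(\sigma,\psi)$ determines $\pi$.

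The element $\exp(sX_i)\exp(-sY_i)$, with the second exponential taken in $G'$, is central. Thus $d\pi(X_i)-d\sigma(Y_i)$ is a scalar. Taking traces and using that $(\det\pi)^q=\psi^{\dim\pi}$, we find
\begin{equation}\label{eq:split}
d\pi(X_i)=d\sigma(Y_i)+\mathrm i\,q^{-1}\xi_i(\psi).
\end{equation}

Let $E\geq1$ and $\pi\in\mathcal R(E)$. The coordinates of the highest weight of $\sigma$ in the basis of fundamental weights are bounded by $\dim\sigma$. By Lemma \ref{l:dimension}, both the number of possible $\sigma$ and the norms $\|d\sigma(Y_i)\|$ are therefore bounded by a polynomial in $E$. Applying \eqref{eq:split} to a unit eigenvector of $A_\pi$ with eigenvalue at most $E$, we get
\[
|\xi_i(\psi)|\leq q\big(\sqrt E+\|d\sigma(Y_i)\|\big)\quad\text{for }i\in I_0,\qquad\sum_{i\notin I_0}\xi_i(\psi)^2\leq q^2E .
\]
The vector $(\xi_i(\psi))_{i\in I_0}$ thus lies in one of polynomially many unit cubes. If $\psi$ and $\psi'$ both arise from $\mathcal R(E)$ and belong to the same cube, then $\|\xi(\psi^{-1}\psi')\|^2\leq|I_0|+4q^2E$. Each $\pi$ contributes at most $(\dim\pi)^2$ to $N(E)$. Lemma \ref{l:characters} now provides a polynomial $P$, independent of $\ep$, such that
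\[
N(E)\leq P(E)\cdot\frac{\exp\big(\ep\sqrt{|I_0|+4q^2E}\,\big)}{\nu(B(\ep))}\qquad\text{for all }\ep>0,\ E\geq1 .
\]
Hence $\log N(E)=o(\sqrt E)$ and Lemma \ref{l:ck} applies.
\end{proof}

\section{Slow mixing on semisimple Lie groups}
We now construct Riemannian metrics of bounded diameter whose heat kernel measures stay far from Haar measure for a long time. These are the building blocks of our elliptic examples.

\subsection{Averaging over a subgroup}
The passage to the limit takes place in one representation at a time, where it is a matter of linear algebra.

\begin{lemma}\label{l:matrix}
Let $A$ and $A_M$, $M\geq1$, be positive operators on a finite dimensional Hilbert space and let $P$ be an orthogonal projection. Suppose that $PA_M\to PA$ and that $A_M\geq c_M(1-P)$ with $c_M\to\infty$. Then $e^{-tA_M}\to e^{-tPAP}P$ for all $t>0$.
\end{lemma}
\begin{proof}
Fix a vector $w$ and put $u_M:=(1+A_M)^{-1}w$. Then $\|u_M\|\leq\|w\|$ and $c_M\|(1-P)u_M\|^2\leq\|w\|^2$. Every limit point $u$ thus satisfies $Pu=u$ and $P(1+A)u=Pw$. This shows that $(1+A_M)^{-1}\to(1+PAP)^{-1}P$. Now apply the continuous function on $[0,1]$ given by $s\mapsto e^{-t(1/s-1)}$ and $0\mapsto0$.
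\end{proof}

Let $\Sigma$ be a compact connected Lie group, $K$ a closed connected subgroup with Haar measure $\nu_K$, and $X$ an element of the Lie algebra of $\Sigma$. We define
\begin{equation}\label{eq:averaged}
\ov L:=\int_K(\Ad_kX)^2\,d\nu_K(k),\qquad\ov\Gamma(f):=\int_K\big((\Ad_kX)f\big)^2d\nu_K(k).
\end{equation}
Diagonalising the tensor $\int_K\Ad_kX\otimes\Ad_kX\,d\nu_K(k)$ shows that these operators come from a finite system. Its semigroup is denoted by $\ov\mu_t$. Fix a bi-invariant Riemannian metric on $\Sigma$ and let $\Delta_\Sigma$ and $\Delta_K$ be the sums of squares of orthonormal bases of the two Lie algebras. We consider the elliptic operator
\begin{equation}\label{eq:fast}
L_M:=X^2+M\Delta_K+M^{-1}\Delta_\Sigma
\end{equation}
and its semigroup $\mu^M_t$.

\begin{lemma}\label{l:averaging}
For each $t>0$ the measures $\mu^M_t$ converge weakly to $\ov\mu_t*\nu_K$ as $M\to\infty$.
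\end{lemma}
\begin{proof}
Let $\pi$ be a representation and let $P=\widehat{\nu_K}(\pi)$ be the projection onto the $K$-fixed vectors. As $K$ is connected, this is the projection onto the kernel of $d\pi(\Delta_K)$. Lemma \ref{l:matrix} applies with $A_M=-d\pi(L_M)$ and $A=-d\pi(X)^2$. The operator $d\pi(\ov L)$ commutes with $\pi(K)$ and satisfies $d\pi(\ov L)P=-PAP$. Hence $\widehat{\mu^M_t}(\pi)\to e^{t\,d\pi(\ov L)}P$, and the Peter--Weyl theorem completes the proof.
\end{proof}

\subsection{Simple groups}
The next lemma selects $K$ and $X$ for each simple group. It is essential that the constants $p$ and $\Lambda$ do not depend on the group.

\begin{lemma}\label{l:simple}
There are constants $p\in\mathbb N$ and $\Lambda>0$ with the following property. For every simply connected compact simple Lie group $\Sigma$ there exist a closed connected subgroup $K$, a Lie algebra element $X$, a smooth function $f:\Sigma\to[-1,1]$ and numbers $\lambda\in(0,\Lambda]$ and $m\geq\rk(\Sigma)/8$ such that
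\begin{enumerate}
\item $\Sigma=(KxKx^{-1})^p$, where $x:=\exp X$;
\item $\int_K\Ad_kX\,d\nu_K(k)=0$;
\item $f$ is invariant under right translation by $K$ and by $Z(\Sigma)$, and
\[
f(e)=1,\qquad\ov Lf=-\lambda f,\qquad\ov\Gamma(f)\leq\lambda/m .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
In each case we take $f(g):=\inn{v,\rho(g)v}$, where $\rho$ is a real orthogonal representation which is trivial on the centre. With $P$ denoting the projection onto the $K$-fixed vectors, $v$ will be a $K$-fixed unit vector satisfying $P\,d\rho(X)^2v=-\lambda v$. Put $w:=d\rho(X)v$. Then
\begin{equation}\label{eq:coefficient}
\lambda=\|w\|^2,\qquad\ov Lf=-\lambda f,\qquad\ov\Gamma(f)(g)=\int_K\inn{\rho(g)^{-1}v,\rho(k)w}^2d\nu_K(k).
\end{equation}

\emph{Classical groups.} Here $\Sigma$ is isomorphic to $\mathrm{Spin}(n)$, $SU(n)$ or $Sp(n)$ with $n\geq3$, and it acts on the right vector space $\mathbb F^n$ over $\mathbb F=\mathbb R$, $\mathbb C$ or $\mathbb H$. Let $K$ be the stabiliser of the basis vector $e_1$. It is connected and acts transitively on the unit sphere of $e_1^\perp$. Put
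\[
X:=\tfrac\pi2(e_2e_1^*-e_1e_2^*).
\]
Then $xe_1=e_2$, so $K':=xKx^{-1}$ is the stabiliser of $e_2$. Given $g\in\Sigma$, write $ge_1=e_1a+u$ with $a\in\mathbb F$ and $u\perp e_1$. There is a $k\in K$ with $k^{-1}ge_1=e_1a+e_3\|u\|$. This is a unit vector in $e_2^\perp$, so it equals $k'e_1$ for some $k'\in K'$. Hence
\begin{equation}\label{eq:three}
\Sigma=KxKx^{-1}K,
\end{equation}
which gives (1) for any $p\geq2$. Condition (2) holds since $ke_2$ has mean zero.

Let $\rho$ be the conjugation action on the self-adjoint matrices of trace zero, with the inner product $\operatorname{Re}\tr(ab)$. A matrix fixed by $K$ is a real scalar on each of $e_1\mathbb F$ and $e_1^\perp$. The $K$-fixed vectors are therefore the multiples of
\[
v:=(1-1/n)^{-1/2}\big(e_1e_1^*-n^{-1}1\big),
\]
and $v$ is automatically an eigenvector of $P\,d\rho(X)^2$. We have $w=\frac\pi2(1-1/n)^{-1/2}(e_2e_1^*+e_1e_2^*)$, so $0<\lambda\leq3\pi^2/4$. Since $ke_2$ is uniformly distributed on the unit sphere of $e_1^\perp$, the vector $\rho(k)w$ is uniformly distributed on the sphere of radius $\sqrt\lambda$ in a subspace of real dimension $m:=(n-1)\dim_{\mathbb R}\mathbb F\geq\rk(\Sigma)$. By \eqref{eq:coefficient} we get $\ov\Gamma(f)\leq\lambda/m$.

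\emph{Exceptional groups.} There are only five of these, so no uniformity is required, and we may take $m=1$. Let $K$ be a maximal torus with Lie algebra $\mathfrak t$. Choose a regular element $H\in\mathfrak t$ and an element $X\in\mathfrak t^\perp$ with a non-zero component in each root plane. Then (2) holds. After replacing $X$ by a small positive multiple, $\Ad_xH$ also has a non-zero component in each root plane. A subalgebra containing $\mathfrak t$ is the sum of $\mathfrak t$ and some root planes, so $\mathfrak t$ and $\Ad_x\mathfrak t$ generate the whole Lie algebra. By Theorem \ref{t:chow}, the increasing sequence of compact sets $(KxKx^{-1})^p$ covers $\Sigma$. One of them has non-empty interior by Baire's theorem, and compactness yields (1) for all large $p$.

Finally, let $\rho$ be the adjoint representation and let $v\in\mathfrak t$ be a unit eigenvector of $P\ad(X)^2|_{\mathfrak t}$. Then $w=[X,v]\neq0$, and (3) follows from \eqref{eq:coefficient}.
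\end{proof}

\subsection{Products of simple groups}
We now drive all the factors of a semisimple group by the same vector field.

\begin{prop}\label{p:block}
There is a universal constant $C>0$ with the following property. Let $\Sigma=\Sigma_1\times\cdots\times\Sigma_n$ be a product of simply connected compact simple Lie groups, let $r$ be its rank and let $t>0$. Then $\Sigma$ carries an elliptic system such that
\begin{enumerate}
\item the intrinsic metric has diameter at most one;
\item there is an open $Z(\Sigma)$-invariant set $U$ with $\nu(U)\leq40e^{Ct}/r$ and $\mu_t(U)\geq1-40e^{Ct}/r$;
\item there is an $n$-dimensional space of smooth $Z(\Sigma)$-invariant functions on which $\int\Gamma(f)\,d\nu\leq C\int f^2d\nu$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $K_j,X_j,f_j,\lambda_j,m_j$ for $\Sigma_j$ as in Lemma \ref{l:simple} and put
\[
K:=K_1\times\cdots\times K_n,\qquad X:=X_1+\cdots+X_n,\qquad m:=m_1+\cdots+m_n\geq r/8 .
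\]
We show that the operator $9p^2L_M$, with $L_M$ as in \eqref{eq:fast}, has the required properties for $C:=18p^2(\Lambda+1)$ and all large $M$.

Lemma \ref{l:simple}(1) holds in every coordinate, so $\Sigma=(KxKx^{-1})^p$ for $x=\exp X$. In the intrinsic metric of $L_M$, the element $x$ has distance at most one from $e$, and the elements of $K$ have distance at most $M^{-1/2}\diam K$ from $e$, where $\diam K$ refers to $\Delta_K$. The diameter of $\Sigma$ is thus at most $2p(1+M^{-1/2}\diam K)$. This is at most $3p$ for large $M$, which proves (1).

By Lemma \ref{l:simple}(2), the mixed terms in \eqref{eq:averaged} vanish. Hence $\ov L=\sum_j\ov L_j$, and the coordinates are independent under $\ov\mu_s$ for every $s$. The mean of $f_j$ under $\ov\mu_s$ is $e^{-\lambda_js}$. Let $V_j(s)$ be its variance. From the identity
\begin{equation}\label{eq:square}
\ov L(f_j^2)=-2\lambda_jf_j^2+2\ov\Gamma(f_j)
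\end{equation}
we get $V_j'\leq-2\lambda_jV_j+2\lambda_j/m_j$. Since $V_j(0)=0$, it follows that $V_j\leq1/m_j$. Under Haar measure $f_j$ has mean zero, and integrating \eqref{eq:square} shows that its variance is again at most $1/m_j$.

The function $F:=m^{-1}\sum_jm_jf_j$ therefore has variance at most $1/m$ under both $\ov\mu_s$ and $\nu$. Its mean is at least $e^{-\Lambda s}$ in the first case and zero in the second. Put $s:=9p^2t$ and $U:=\{F>e^{-\Lambda s}/2\}$. By Chebyshev's inequality, both $\nu(U)$ and $1-\ov\mu_s(U)$ are at most
\[
4e^{2\Lambda s}/m\leq32e^{Ct}/r .
\]
The set $U$ is open and right $K$-invariant, so Lemma \ref{l:averaging} gives
\[
\liminf_{M\to\infty}\mu^M_s(U)\geq(\ov\mu_s*\nu_K)(U)=\ov\mu_s(U).
\]
This proves (2).

For (3), let $f$ belong to the span of the mutually orthogonal functions $f_j$. The vector fields tangent to $K$ annihilate $f$. Moreover $\big((\Ad_kX)f\big)(g)=(Xf)(gk)$, and hence
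\[
\int(Xf)^2d\nu=\int\ov\Gamma(f)\,d\nu=-\int f\cdot\ov Lf\,d\nu\leq\Lambda\int f^2d\nu .
\]
On this finite dimensional space, the term $M^{-1}\Delta_\Sigma$ contributes at most $\int f^2d\nu$ once $M$ is large.
\end{proof}

The system and the set $U$ descend to every quotient of $\Sigma$ by a central subgroup. Put $t_{\mathrm{mix}}:=\inf\{t\mid\|\mu_t-\nu\|_{\TV}\leq1/4\}$. Choosing $t$ with $40e^{Ct}/r=1/4$ gives the following.

\begin{cor}\label{c:mixing}
Every compact connected semisimple Lie group of rank $r>160$ has a left invariant Riemannian metric with $t_{\mathrm{mix}}\geq C^{-1}\log(r/160)\cdot\diam^2$.
\end{cor}

\section{Singular semigroups with continuous intrinsic metric}
In both constructions below the simple factors are grouped into finite blocks. The $k$-th block is given diameter of order $2^{-k}$, and it is chosen so large that it is still far from equilibrium at time $k$.

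\subsection{Elliptic systems}
The letter $C$ continues to denote the constant from Proposition \ref{p:block}.

\begin{prop}\label{p:negative}
Suppose that $G$ is locally connected and that $G'$ is not a Lie group. Let $\Psi:[0,\infty)\to[0,\infty)$ be non-decreasing. Then $G$ carries an elliptic system such that $d$ is continuous, $\mu_t$ is singular for all $t>0$, and $N(E)\geq\Psi(E)$ for all $E\geq4C$.
\end{prop}
\begin{proof}
We use the notation from Subsection \ref{ss:structure}. Partition the infinite set $J$ into finite sets $J_1,J_2,\ldots$ with
\[
|J_k|\geq\max\big\{40k\exp(Ck4^k),\ \Psi(4^{k+1}C)\big\}.
\]
Apply Proposition \ref{p:block} to $\Sigma^{(k)}:=\prod_{j\in J_k}\Sigma_j$ and the time $k4^k$. We obtain a system $\mathcal X_k$ with a Riemannian distance $d_k\leq1$.

Write $G/G'=\prod_{l\in\mathcal N}\mathbb R/2\pi\mathbb Z$ with $\mathcal N\subseteq\mathbb N$, and lift the $l$-th coordinate subgroup to a one-parameter subgroup $W_l$ of $Z_0$. Our system consists of the elements $2^lW_l$ for $l\in\mathcal N$ and the images under $\varphi$ of the families $2^k\mathcal X_k$ for $k\geq1$.

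Let us check that this is a system. If $\pi$ is irreducible, then $\pi\circ\varphi$ is trivial on all but finitely many factors. The character $\chi$ by which $Z_0$ acts satisfies $\chi^{\dim\pi}=\det\pi|_{Z_0}$, and $\det\pi$ depends on only finitely many coordinates of $G/G'$. Hence $d\chi(W_l)=0$ for all but finitely many $l$. The system is elliptic, since in any Lie quotient the families $\mathcal X_k$ span the derived Lie algebra and the $W_l$ span the abelianisation.

\emph{Continuity of the metric.} Every character of $Z_0$ occurs in an irreducible representation of $G$. By the previous paragraph, $z(\theta):=\prod_l\exp(\theta_lW_l)$ therefore defines a continuous map $[-\pi,\pi]^{\mathcal N}\to Z_0$. The map
\[
\Theta:[-\pi,\pi]^{\mathcal N}\times\prod_k\Sigma^{(k)}\to G,\qquad\Theta(\theta,y):=z(\theta)\varphi(y),
\]
is a continuous surjection between compact spaces. If $f$ is a test function with $\Gamma(f)\leq1$, then $f\circ\Theta$ depends on finitely many coordinates. It is $2^{-l}$-Lipschitz in $\theta_l$ and $2^{-k}$-Lipschitz in $y_k$ with respect to $d_k$. Hence
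\[
d\big(\Theta(\theta,y),\Theta(\theta',y')\big)\leq\sum_l2^{-l}|\theta_l-\theta_l'|+\sum_k2^{-k}d_k(y_k,y_k').
\]
The right hand side is a continuous metric. By the triangle inequality $d\circ(\Theta\times\Theta)$ is continuous. So is $d$, because $\Theta\times\Theta$ is a quotient map.

\emph{Singularity and eigenvalues.} Consider the quotient map $G\to\Sigma^{(k)}/Z(\Sigma^{(k)})$ coming from \eqref{eq:adjoint}. Only the family $2^k\mathcal X_k$ survives in this quotient, and the factor $2^k$ speeds up time by $4^k$. Proposition \ref{p:block}(2) thus gives $\|\mu_k-\nu\|_{\TV}\geq1-2/k$. By monotonicity in time, $\|\mu_t-\nu\|_{\TV}=1$ for all $t>0$. Finally, Proposition \ref{p:block}(3) and the min-max principle give $N(4^kC)\geq|J_k|\geq\Psi(4^{k+1}C)$ for all $k\geq1$.
\end{proof}

\subsection{Two vector fields}
In this subsection $S:=SU(2)=\mathrm{Spin}(3)$. We let $K,X_0,f,\lambda$ be the data for $S$ constructed in the proof of Lemma \ref{l:simple}, and $\ov\mu_t$ is the corresponding averaged semigroup. The group $K$ is a circle, which we write as $\exp(\mathbb RH)$ with $\exp(2\pi H)=e$. It contains an element $w$ with $\Ad_wX_0=-X_0$.

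The factors of $S^{\mathbb N}$ will be added one at a time. Let $n\geq0$ and suppose that $X,Y$ generate the Lie algebra of $S^n$. For $a,M>0$ we extend this pair to $S^n\times S$ by
\begin{equation}\label{eq:extend}
X':=(X,aX_0),\qquad Y_M:=(Y,MH).
\end{equation}

\begin{lemma}\label{l:twolaw}
Let $\mu_t$ and $\mu_t^M$ be the semigroups of the systems $(X,Y)$ and $(X',Y_M)$. For each $t>0$ the measures $\mu_t^M$ converge weakly to $\mu_t\otimes(\ov\mu_{a^2t}*\nu_K)$ as $M\to\infty$.
\end{lemma}
\begin{proof}
Let $\pi$ be a representation of $S^n\times S$ and let $P$ be the projection onto the kernel of $d\pi(H)$. It commutes with $d\pi(X)$ and $d\pi(Y)$. The operators $A_M:=-d\pi(X')^2-d\pi(Y_M)^2$ and $A:=-d\pi(X')^2-d\pi(Y)^2$ satisfy $PA_M=PA$. On the range of $1-P$, the smallest singular value of $d\pi(Y_M)$ tends to infinity, so Lemma \ref{l:matrix} applies. Since $P\,d\pi(X_0)P=0$ by Lemma \ref{l:simple}(2), we have $-PAP=d\pi(X^2+Y^2+a^2\ov L)P$. This identifies the limit.
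\end{proof}

\begin{dfn}
A subset of $S^n$ is \emph{$(\ell,\tau)$-reachable} for $(X,Y)$ if each of its elements is a finite product of factors $\exp(t_iX)$ and $\exp(s_iY)$ with
\begin{equation}\label{eq:reach}
\sum_i|t_i|+\sum_i|s_i|<\ell\qquad\text{and}\qquad\sum_i|t_i|>\tau .
\end{equation}
\end{dfn}

The lower bound in \eqref{eq:reach} is what allows a new factor to be steered at no extra cost.

\begin{lemma}\label{l:tworeach}
Let $F\subseteq S^n$ be compact and $(\ell,\tau)$-reachable for $(X,Y)$, and suppose that $a\tau\geq2$. Then $F\times S$ is $(\ell,\tau)$-reachable for $(X',Y_M)$ for all large $M$.
\end{lemma}
\begin{proof}
By compactness, it is enough to show that each $(g,h)\in F\times S$ has a neighbourhood which is reachable for all large $M$. A \emph{relaxed product} is a finite product of factors $\exp(t_iX')$, factors $(\exp(s_iY),e)$ and elements of $\{e\}\times K$. The last type of factor does not enter the sums in \eqref{eq:reach}.

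We first write $(g,h)$ as a relaxed product satisfying \eqref{eq:reach}. Take a product for $g$ and replace $X$ by $X'$. Since $a\sum_i|t_i|>2$, we may subdivide the factors $\exp(t_iX')$ so that they fall into four consecutive groups in which $a\sum|t_i|$ equals $1,1,b,b$ for some $b>0$. Conjugating a factor by $(e,w)$ inverts its last coordinate and leaves the others unchanged. We can thus arrange that the last coordinates of the four groups multiply to
\[
\exp(X_0),\quad\exp(-X_0),\quad\exp(bX_0),\quad\exp(-bX_0).
\]
By \eqref{eq:three}, inserting three elements of $\{e\}\times K$ turns the last coordinate of the whole product into $h$.

The elements $X'$, $(Y,0)$ and $(0,H)$ generate the Lie algebra of $S^n\times S$. Moreover, $X'$ has a non-zero component in each simple factor, since no factor is generated by $Y$ alone. The vectors $\Ad_zX'$ therefore span the Lie algebra as $z$ ranges over any neighbourhood of $e$. By Theorem \ref{t:chow} we can choose relaxed products $z_1,\ldots,z_{3n+3}$, with arbitrarily small sums, such that the $\Ad_{z_j}X'$ form a basis. The map
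\[
\Phi(u):=(g,h)\cdot\prod_{j=1}^{3n+3}z_j\exp(u_jX')z_j^{-1}
\]
then has invertible derivative at $0$. For $u$ in a small closed ball around $0$, it is a relaxed product satisfying \eqref{eq:reach}.

In this product, replace each $(\exp(sY),e)$ by $\exp(s'Y_M)$, where $s'\in\frac{2\pi}M\mathbb Z$ and $|s-s'|\leq2\pi/M$. Replace each $(e,\exp(\theta H))$ by $\exp(\frac\theta MY_M)$. The new factors do not depend on $u$ and converge to the old ones as $M\to\infty$, while the sums in \eqref{eq:reach} change by $O(1/M)$. The resulting maps $\Phi_M$ thus converge to $\Phi$ in the $C^1$-topology. By the inverse function theorem, the image of the ball under $\Phi_M$ contains a fixed neighbourhood of $(g,h)$ for all large $M$.
\end{proof}

\begin{prop}\label{p:two}
There is a system $(X,Y)$ on $SU(2)^{\mathbb N}$ with continuous intrinsic metric such that $\mu_t$ is singular for all $t>0$.
\end{prop}
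\begin{proof}
Put $\delta_k:=\frac12\exp(-\lambda k4^k)$ and divide $\mathbb N$ into consecutive blocks $J_1,J_2,\ldots$ with $|J_k|\geq12k/\delta_k^2$. Let $f_i$ denote the function $f$ of the $i$-th coordinate. Starting from the trivial group, we add the factors successively by \eqref{eq:extend}, taking $a=2^k$ for the factors in $J_k$. When the factor $i\in J_k$ is added, we choose $M$ so large that the following conditions hold on $S^i$:
\begin{enumerate}
\item for each $j\leq k$, the subgroup of elements which are trivial on $J_1\cup\cdots\cup J_{j-1}$ is $(4\cdot2^{-j},2\cdot2^{-j})$-reachable;
\item under $\mu_k$, the mean of $f_i$ is at least $\delta_k$, and its covariance with $f_{i'}$ is at most $1/|J_k|$ for all $i'<i$.
\end{enumerate}
Condition (2) can be achieved by Lemma \ref{l:twolaw}, and later steps do not affect it. Condition (1) follows inductively from Lemma \ref{l:tworeach}. At the start of the $k$-th block, the relevant subgroup for $j=k$ is trivial, and it is reached by $\exp(tX)\exp(-tX)$ with $t=\frac32\cdot2^{-k}$. The case $j=1$ shows that the extended pair again generates the Lie algebra, so the induction continues. In the limit we obtain a system $(X,Y)$ on $S^{\mathbb N}$.

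Test functions depend on finitely many coordinates. By (1), we therefore have $d(e,g)\leq4\cdot2^{-j}$ whenever $g$ is trivial on the first $j-1$ blocks. If $g$ is close enough to $e$, then Theorem \ref{t:chow} provides an element $g'$ with $d(e,g')\leq2^{-j}$ which agrees with $g$ on these blocks. Then $d(e,g)\leq5\cdot2^{-j}$, and we conclude that $d$ is continuous.

Put $F_k:=|J_k|^{-1}\sum_{i\in J_k}f_i$. Under $\nu$ it has mean zero and variance at most $1/|J_k|$. By (2), under $\mu_k$ it has mean at least $\delta_k$ and variance at most $2/|J_k|$. Chebyshev's inequality for the set $\{F_k>\delta_k/2\}$ gives
\[
\|\mu_k-\nu\|_{\TV}\geq1-\frac{12}{|J_k|\delta_k^2}\geq1-\frac1k .
\]
By monotonicity in time, every $\mu_t$ is singular.
\end{proof}

\subsection{Main theorems}

\begin{theorem}\label{t:main}
Let $G$ be a compact, connected, locally connected, metrizable group. The following are equivalent:
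\begin{enumerate}
\item The commutator subgroup $G'$ is a Lie group.
\item Every symmetric Gaussian semigroup on $G$ with continuous intrinsic metric has property $(\mathrm{CK}*)$.
\item For every elliptic symmetric Gaussian semigroup on $G$ with continuous intrinsic metric, there is a $t>0$ such that $\mu_t$ is not singular.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{p:positive} shows that (1) implies (2), and it is clear that (2) implies (3). If (1) fails, then (3) fails by Proposition \ref{p:negative}.
\end{proof}

We end by recording what continuity of the metric does and does not imply on the remaining groups.

\begin{cor}
Let $G$ be as in Theorem \ref{t:main} and suppose that $G'$ is not a Lie group. Every system with continuous intrinsic metric satisfies $N(E)<\infty$ for all $E$. For every non-decreasing $\Psi:[0,\infty)\to[0,\infty)$, however, there is an elliptic system with continuous intrinsic metric such that
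\begin{enumerate}
\item $N(E)\geq\Psi(E)$ for all large $E$;
\item for each $t>0$, the measures $\delta_g*\mu_t$ and $\mu_t$ are mutually singular for almost every $g\in G$.
\end{enumerate}
\end{cor}
\begin{proof}
The first assertion is Lemma \ref{l:discrete}. The system from Proposition \ref{p:negative} satisfies (1). Given $t>0$, choose a Borel set $U$ with $\mu_t(U)=1$ and $\nu(U)=0$. By Fubini's theorem $\int(\delta_g*\mu_t)(U)\,d\nu(g)=\nu(U)=0$, which gives (2).
\end{proof}

\end{document}
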